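\documentclass[12pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath}

\title{Strong first-order electroweak phase transition and gravitational waves from the minimal sgoldstino couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Sgoldstinos are known to make the electroweak phase transition (EWPT) first order when nine extra operators, some with coefficients of order one, are added to the K\"ahler potential. We show that the couplings fixed by the MSSM soft terms are sufficient. With tree-level matching and the leading thermal potential, we obtain a necessary and sufficient condition for a first-order EWPT. The supersymmetry breaking scale $\sqrt F$ enters it only through the product of $F$ and the sgoldstino mass. We also prove two-sided bounds on the two-field bounce action and on the duration of the transition. They give explicit models with a $10$--$15$~GeV sgoldstino, $\sqrt F\simeq20$~TeV and portal couplings below $6\cdot10^{-3}$, a hundred times smaller than in the earlier scenario. These couplings have no Landau pole below the Planck scale. In the strongest example $\alpha\geq1.66$ and $370\leq\beta/H\leq660$, and the estimated gravitational wave signal is within the reach of LISA.}

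\begin{document}
\maketitle

\section{Introduction}

If supersymmetry is broken at a scale $\sqrt F$ of tens of TeV, the goldstino supermultiplet can belong to the low-energy theory. Its scalar components, the sgoldstinos, couple to the Standard Model (SM) with strengths given by ratios of soft terms to $F$. They modify the Higgs sector~\cite{BCEN,PR,AD} and remain a target of experimental searches~\cite{KK}. They may also change the thermal history of the Universe. A first-order transition inside the supersymmetry breaking sector was studied in~\cite{Craig}.

Demidov, Gorbunov and Kriukova~\cite{DGK} showed that sgoldstinos can turn the electroweak crossover into a first-order transition. They found ten benchmark points numerically, with a Higgs portal coupling $\lambda_{hs}=0.60$--$0.88$ and sgoldstino quartic couplings of similar size. The Landau pole lies at $10^8$--$10^9$~GeV, and the strongest point has $\alpha=0.119$ and $\beta/H=254$. The soft terms can hardly produce such large couplings, so nine new operators were introduced in the K\"ahler potential. To our knowledge it has remained open whether the model without these operators admits a first-order EWPT.

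Here we show that it does. In the minimal model all sgoldstino couplings are tiny, but the field moves by more than a TeV during the transition. This changes the Higgs mass parameter by an amount of order $(\mu/\tan\beta)^2$, however large $F$ is. We obtain three results.
\begin{enumerate}
\item We derive the sgoldstino couplings to the light Higgs doublet through order $1/F^2$, including the exchange of the heavy doublet.
\item We determine when the transition is first order. The answer is an explicit open region of the supersymmetric parameter space.
\item We show that $F$ can be varied without changing any equilibrium property of the transition, and that it then sets the percolation temperature. We bound $F$ and $\beta/H$ from both sides and $\alpha$ from below.
\end{enumerate}
All our numbers follow from closed formulas, and no bounce is computed numerically. In return we use the leading thermal potential, whereas ref.~\cite{DGK} used the resummed one-loop potential.

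The low-energy theory is a special case of the singlet extension of the SM~\cite{EKR}, and the tree-level barrier itself is not new. A potential of the same form occurs in the nMSSM, and our study of the phases follows the method of Menon, Morrissey and Wagner~\cite{MMW}. A light singlet with only a trilinear portal was considered in~\cite{Das,HW}. Harigaya and Wang~\cite{HW} stressed the importance of the singlet gradient energy. They found that GeV masses are excluded in that model and that its gravitational wave signal is unobservable. Light singlets with self-interactions were studied in~\cite{KRS,CLW}. The minimal sgoldstino has a quartic portal and no appreciable self-interaction. The quartic portal stabilises the vacuum and reduces the mixing with the Higgs boson.

Section~\ref{sec:model} defines the model and Section~\ref{sec:pot} derives its potential. Section~\ref{sec:res} treats the transition, the gravitational waves and the supersymmetric parameters, and we conclude in Section~\ref{sec:concl}. Appendix~\ref{app:bounce} proves the bounds on the bounce, and Appendix~\ref{app:loops} discusses loop corrections.

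\section{MSSM with a minimally coupled goldstino supermultiplet}
\label{sec:model}

Let $\Phi$ be the goldstino superfield, with scalar component $\phi=(s+ip)/\sqrt2$. The K\"ahler potential, superpotential and gauge kinetic functions are
\begin{align}
\mathcal K={}&\Phi^\dagger\Phi-\frac{M_s^2+M_p^2}{8F^2}(\Phi^\dagger\Phi)^2-\frac{M_s^2-M_p^2}{12F^2}\left(\Phi^\dagger\Phi^3+\text{h.c.}\right)\nonumber\\
&+\sum_k\Big(1-\frac{m_k^2}{F^2}\Phi^\dagger\Phi\Big)\Phi_k^\dagger e^{V}\Phi_k ,\label{K}\\
W={}&-F\Phi+\Big(\mu-\frac BF\Phi\Big)H_dH_u+\Big(Y^U+\frac{A^U}{F}\Phi\Big)QU^cH_u+\dots,\label{W}\\
f_a={}&1+\frac{2M_a}{F}\Phi .
\end{align}
The sum runs over the MSSM chiral superfields, and the dots stand for the other Yukawa terms. All parameters are real. This is the Lagrangian of~\cite{DGK} with the nine coefficients $\delta_{\lambda_2},\dots,\delta_{\lambda_6}$, $\delta_{\mu_1},\delta_{\mu_2},\delta_{\mu_3}$ and $\delta_{C_3}$ set to zero. Its only parameters beyond those of the MSSM are $F$, $M_s$ and $M_p$.

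When the Higgs fields vanish, the potential is
\begin{equation}
\frac{F^2}{\mathcal K_{\Phi\Phi^\dagger}}=F^2+\frac12M_s^2s^2+\frac12M_p^2p^2+O\Big(\frac{M_{s,p}^4|\phi|^4}{F^2}\Big).
\end{equation}
For the fields considered below, the last term is negligible. We take $M_s^2,M_p^2>0$, and we assume that the superpartners and the second Higgs doublet are much heavier than the electroweak scale.

\section{Effective potential of the minimal model}
\label{sec:pot}

We first find the Higgs mass matrix in a constant sgoldstino background. Define
\begin{equation}
z=\phi/F,\qquad Z_k=1-m_k^2|z|^2,\qquad \mu_z=\mu-Bz .
\end{equation}
At quadratic order in the Higgs fields we may set the auxiliary component of $\Phi$ equal to $F$. Eliminating the Higgs auxiliary fields gives
\begin{multline}
V_2=m_u^2|h_u|^2+m_d^2|h_d|^2+B(h_dh_u+\text{h.c.})\\
+\frac{|\mu_zh_d-m_u^2z\,h_u^\dagger|^2}{Z_u}+\frac{|\mu_zh_u-m_d^2z\,h_d^\dagger|^2}{Z_d},
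\end{multline}
with $SU(2)$ contractions understood. For the canonically normalised doublets, the mass matrix $\mathcal M$ has entries
\begin{equation}
\label{Mexact}
\begin{aligned}
\mathcal M_{kk}&=\frac{|\mu_z|^2}{Z_uZ_d}+\frac{m_k^2}{Z_k^2},\qquad k=u,d,\\
\mathcal M_{du}&=-\frac{1}{\sqrt{Z_uZ_d}}\left[B-\mu_zz^*\Big(\frac{m_u^2}{Z_u}+\frac{m_d^2}{Z_d}\Big)\right].
\end{aligned}
\end{equation}
Its small eigenvalue $m_H^2(\phi)$ is the mass parameter of the SM-like doublet. It depends on $\phi$ and $F$ only through $z$.

Let $m_0^2=m_H^2(0)$. Neglecting $m_0^2$ against $\mu^2$ and $m_A^2$, we have
\begin{equation}
m_u^2=m_A^2\cos^2\beta-\mu^2,\qquad m_d^2=m_A^2\sin^2\beta-\mu^2,\qquad B=m_A^2\sin\beta\cos\beta .
\end{equation}
With $\Sigma=m_A^2-2\mu^2$, the changes of the entries through second order in $z$ are
\begin{equation}
\begin{aligned}
\delta\mathcal M_{kk}&=-\mu B(z+z^*)+(B^2+\mu^2\Sigma+2m_k^4)|z|^2,\\
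\delta\mathcal M_{du}&=\mu\Sigma z^*-\tfrac32B\Sigma|z|^2 .
\end{aligned}
\end{equation}
We project on the light and heavy directions, $e=(\sin\beta,\cos\beta)$ and $e_\perp=(\cos\beta,-\sin\beta)$:
\begin{align}
e^\dagger\delta\mathcal M\,e&=-\mu^3\sin2\beta\,(z+z^*)+\tfrac12\mu^2m_A^2(1+\cos^22\beta)|z|^2,\label{diag}\\
|e_\perp^\dagger\delta\mathcal M\,e|^2&=\mu^2\Sigma^2\left[\cos^22\beta\,(\mathrm{Re}\,z)^2+(\mathrm{Im}\,z)^2\right].\label{off}
\end{align}
Second-order perturbation theory subtracts \eqref{off}, divided by $m_A^2$, from \eqref{diag}. The result is
\begin{equation}
\label{mH}
m_H^2(s,p)=m_0^2+\mu_1s+\tfrac12\lambda_{hs}s^2+\tfrac12\lambda_{hp}p^2,
\end{equation}
where
\begin{align}
\mu_1&=-\frac{\sqrt2\,\mu^3\sin2\beta}{F},\label{mu1}\\
\lambda_{hs}&=\frac{\mu^2}{F^2}\left[4\mu^2\Big(1-\frac{\mu^2}{m_A^2}\Big)\cos^22\beta+\frac{m_A^2}{2}\sin^22\beta\right],\label{lhs}\\
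\lambda_{hp}&=\frac{\mu^2}{F^2}\left[4\mu^2\Big(1-\frac{\mu^2}{m_A^2}\Big)-\frac{m_A^2}{2}\sin^22\beta\right].\label{lhp}
\end{align}
The trilinear coupling is known~\cite{AD}, and \eqref{diag} agrees with the matching in~\cite{DGK}. The heavy doublet exchange \eqref{off} was omitted there. This is harmless when the extra operators dominate, but here it matters: at large $\tan\beta$ it cancels the term $\mu^2m_A^2/F^2$.

We assume $\lambda_{hs}>0$ and $\lambda_{hp}\geq0$, which holds for $m_A>|\mu|$ and sufficiently large $\tan\beta$. As a function of $s$, the parameter $m_H^2$ then has a minimum, lower than $m_0^2$ by
\begin{equation}
\label{w}
w\equiv\frac{\mu_1^2}{2\lambda_{hs}}
=\frac{\mu^4\sin^22\beta}{4\mu^2(1-\mu^2/m_A^2)\cos^22\beta+\frac12m_A^2\sin^22\beta}
\simeq\frac{\mu^2\cot^2\beta}{1-\mu^2/m_A^2}.
\end{equation}
The last form holds at large $\tan\beta$. Note that $F$ has cancelled.

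The expansion \eqref{mH} is accurate up to this minimum. For $m_A\sim|\mu|$ the minimum lies at $|\mu z|=O(\sin2\beta)$. The eigenvalues of \eqref{Mexact} are invariant under $(z,B)\to(-z,-B)$, so odd powers of $z$ carry a factor $\sin2\beta$. Higher terms are therefore of relative order $\sin^22\beta$. The gauge, Yukawa and quartic couplings vary by relative amounts $O(m_{\rm soft}z)$. These are at the percent level in our examples, and we neglect them.

Adding the leading thermal correction $\frac{T^2}{24}\big(\sum_Bn_Bm_B^2+\frac12\sum_Fn_Fm_F^2\big)$, we arrive at
\begin{equation}
\label{V}
V=\frac12M_s^2s^2+\frac12M_p^2p^2+\frac12\Big(h^2+\frac{T^2}{3}\Big)m_H^2(s,p)+\frac c2T^2h^2+\frac\lambda4h^4 .
\end{equation}
Here $c=(3g^2+g'^2)/16+y_t^2/4+\lambda/2$, up to the negligible term $(\lambda_{hs}+\lambda_{hp})/24$. We use
\begin{equation}
v=246~\text{GeV},\qquad\lambda=0.129,\qquad c=0.40 .
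\end{equation}
The field $p$ only adds positive terms. It vanishes in every minimum and on the least-action bounce, so we drop it.

The potential \eqref{V} is gauge independent, and it is the usual starting point for transitions with a tree-level barrier~\cite{EKR,KRS}. The inequalities in Section~\ref{sec:ewpt} are exact statements about this potential. For the terms it omits we have only estimates, which are given in Appendix~\ref{app:loops}.

\section{Analytic results}
\label{sec:res}

It is convenient to use the dimensionless parameters
\begin{equation}
\label{rk}
r=\frac{\lambda_{hs}v^2}{2M_s^2},\qquad
\kappa=\frac{\mu_1^2}{2\lambda M_s^2}=\frac{2rw}{\lambda v^2},\qquad
u(T)=1+\frac{rT^2}{3v^2}.
\end{equation}
By \eqref{mu1} and \eqref{lhs}, they depend on $F$ and $M_s$ only through the product $FM_s$. We work in the range $\kappa<3c/\lambda\simeq9.3$.

\subsection{First-order electroweak phase transition}
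\label{sec:ewpt}

The potential \eqref{V} is quadratic in $s$, so we can minimise over $s$ exactly. With $y=h^2/v^2$,
\begin{equation}
\label{G}
\begin{gathered}
\min_sV(h,s)-\min_sV(0,s)=\frac{v^2}{2}\,y\,G(y,T),\\
G=m_0^2-w+cT^2+\frac{\lambda v^2}{2}y+\frac{w}{u(u+ry)} .
\end{gathered}
\end{equation}
Stationarity at $y=1$ and $T=0$ fixes
\begin{equation}
\label{m0}
m_0^2=w-\frac{w}{(1+r)^2}-\lambda v^2=\lambda v^2\left[\frac{\kappa(2+r)}{2(1+r)^2}-1\right].
\end{equation}
At $T=0$ this stationary point lies below the symmetric one by
\begin{equation}
\label{DV}
\Delta V_0=\frac{\lambda v^4}{4}\left[1-\frac{\kappa}{(1+r)^2}\right].
\end{equation}
The function $\partial_y(yG)$ is convex in $y$, so there is at most one local minimum with $y>0$. At $T=0$ it is $y=1$ whenever $\kappa<(1+r)^3$. Hence the electroweak vacuum is the unique global minimum if and only if $\kappa<(1+r)^2$.

The derivatives of $G$ are
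\begin{equation}
\label{dG}
\frac{\partial G}{\partial y}=\frac{\lambda v^2}{2}\left[1-\frac{\kappa}{u(u+ry)^2}\right],\qquad
\frac{\partial G}{\partial T^2}=c-\frac{\lambda\kappa}{6}\,\frac{2u+ry}{u^2(u+ry)^2}\geq c-\frac{\lambda\kappa}{3}>0 .
\end{equation}
Thus $\min_{y\geq0}G$ increases with $T$ and has a single zero $T_c$. The symmetry is broken below $T_c$ and restored above it.

Since $G$ is strictly convex in $y$, its minimum lies at $y>0$ exactly when $\kappa>u^3$. Put $u_c=u(T_c)$. The Higgs field jumps at $T_c$ if and only if $\kappa>u_c^3$, and then
\begin{equation}
\label{Tc}
\frac{v_c^2}{v^2}=\frac{\sqrt{\kappa/u_c}-u_c}{r},\qquad
\frac{cT_c^2}{\lambda v^2}=1+\frac{\kappa}{2r(1+r)^2}-\frac1r\Big(\sqrt{\kappa/u_c}-\frac{u_c}{2}\Big).
\end{equation}
For $\kappa>1$, define $T_1$ by $u(T_1)^3=\kappa$. The condition $\kappa>u_c^3$ means $T_c<T_1$, which is equivalent to $G(0,T_1)>0$. We insert $T_1^2=3v^2(\kappa^{1/3}-1)/r$ and \eqref{m0}. It follows that \emph{the electroweak vacuum is the global minimum and the EWPT is first order if and only if}
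\begin{equation}
\label{criterion}
1<\kappa<(1+r)^2\qquad\text{and}\qquad
\Big(1+\frac{6c}{\lambda}\Big)\kappa^{1/3}>\frac{6c}{\lambda}+2r+\frac{\kappa}{(1+r)^2}.
\end{equation}
The region is wide. For $r=2$ it is $1.57<\kappa<9$, that is, $55~\text{GeV}<\sqrt w<132$~GeV. It places no lower bound on the size of the couplings.

We next show that the transition actually takes place. We restrict ourselves to $m_0^2\leq0$, so that there is no barrier at $T=0$. Choose the sign of $s$ so that $\mu_1<0$. The symmetric phase then lies at $s_T=|\mu_1|(1-1/u)/\lambda_{hs}$. In terms of $x=s-s_T$,
\begin{equation}
\label{Vx}
V-V_{\rm sym}=\frac12M^2x^2+\frac12\Big(\epsilon-\gamma x+\frac{\lambda_{hs}}{2}x^2\Big)h^2+\frac\lambda4h^4,
\end{equation}
where
\begin{equation}
M^2=uM_s^2,\qquad\gamma=\frac{|\mu_1|}{u},\qquad\epsilon=m_0^2+cT^2-w(1-u^{-2}).
\end{equation}
Let $T_0$ be the zero of $\epsilon$. The symmetric phase is metastable for $T_0<T<T_c$. In this range we define
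\begin{equation}
\kappa_T=\frac{\kappa}{u^3}>1,\qquad\nu=\frac{\epsilon u^2}{2w},\qquad\omega=\frac{\epsilon}{M^2},\qquad
n=\frac{d\ln\epsilon}{d\ln T^2}=\frac{T^2}{\epsilon}\Big(c-\frac{\lambda\kappa_T}{3}\Big).
\end{equation}
Since $\epsilon$ is convex in $T^2$ and $m_0^2\leq0$, we have $n\geq1$.

The bounce action has the form $S_3=\sqrt\epsilon\,\hat S(\kappa_T,\nu,\omega)/\lambda$. In Appendix~\ref{app:bounce} we prove that $\hat S$ is continuous and strictly increasing in $\omega$, and that
\begin{equation}
\label{Sbounds}
b_0+b_1\omega\;\leq\;\hat S^{2/3}\;\leq\;a_0+a_1\omega .
\end{equation}
With $q=\sqrt{\kappa_T-1}$, the lower coefficients are
\begin{equation}
\label{b}
b_0=\Big(\frac{18.897}{q^2}\Big)^{2/3},\qquad
b_1=\left(\frac{\pi\left[(1+\theta/q)^3-1\right]}{3q^2}\right)^{2/3},
\end{equation}
where $\theta$ is the root of $\theta\cot\theta=\kappa_T+q\theta$ in $(\pi,3\pi/2)$. The upper coefficients are
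\begin{equation}
\label{a}
\begin{gathered}
a_0=\eta\Big(\frac{\pi^3}{16\,\mathcal U}\Big)^{1/3},\qquad
a_1=\frac{\xi^2}{2\kappa_T}\Big(\frac{\pi^3}{16\,\mathcal U}\Big)^{1/3},\\
\mathcal U=\frac12\Big(\frac23\Big)^{3/2}\xi\eta-\frac{\xi^2}{4\kappa_T}-\frac\eta2-\frac{\eta^2+\nu\xi^2\eta}{8\sqrt2},
\end{gathered}
\end{equation}
for any $\xi,\eta>0$ with $\mathcal U>0$.

Now fix the MSSM parameters and $FM_s$, and vary $F$. The quantities $T_c$, $v_c$, $\epsilon$, $\kappa_T$ and $\nu$ do not change, while $\omega\propto F^2$. Percolation occurs when $S_3/T$ has dropped to a value $N$ that depends only logarithmically on the model. Choose $T_p\in(T_0,T_c)$ and put
\begin{equation}
Y=\left(N\lambda T_p/\sqrt\epsilon\right)^{2/3}.
\end{equation}
\emph{If $Y>a_0$, exactly one value of $F$ gives $S_3/T=N$ at $T_p$, and it obeys}
\begin{equation}
\label{omega}
\frac{Y-a_0}{a_1}\leq\omega\leq\frac{Y-b_0}{b_1}.
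\end{equation}
Appendix~\ref{app:bounce} also shows that $S_3/T$ increases strictly with $T$ on $(T_0,T_c)$. Hence percolation does not occur earlier.

The same appendix bounds the inverse duration $\beta/H=T\,d(S_3/T)/dT$ at $T_p$:
\begin{align}
\frac\beta H&\geq N\left[n\Big(1+\frac{3b_1\omega}{Y}\Big)-1\right],\label{blow}\\
\frac\beta H&\leq N\left[2n(2-t_0+j_0)-1+2\Big(1-\frac1u\Big)\Big(\frac32+2j_0+t_0D\Big)\right].\label{bup}
\end{align}
Here $C=4/(3\sqrt3\pi^2)\simeq0.078$ and
\begin{equation}
\begin{gathered}
t_0=\frac{3b_0}{2Y},\qquad
\chi=C\,\frac{\lambda_{hs}}{\lambda}\,Y^{3/2}\Big(\frac32-t_0\Big),\qquad
j_0=\frac{\chi}{1-\chi/2},\\
D=1+3CY^{3/2}\Big(1+\frac{j_0}{2}\Big).
\end{gathered}
\end{equation}
The upper bound requires $\chi<2$ and $(1-1/u)D\leq n$.

Finally, let $\Delta V(T)=-\frac12v^2\min_y(yG)$ be the free energy difference between the phases. By \eqref{dG} it decreases with $T$. Also $G(1,T)\leq G(1,0)+cT^2$. The strength of the transition therefore satisfies
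\begin{equation}
\label{alpha}
\alpha=\frac{30}{\pi^2g_*T_p^4}\Big(\Delta V-\frac T4\frac{d\Delta V}{dT}\Big)_{T_p}
\geq\frac{30}{\pi^2g_*T_p^4}\Big(\Delta V_0-\frac c2v^2T_p^2\Big).
\end{equation}

Table~\ref{tab:in} evaluates these formulas for three models with $r=2$. We take $g_*=110$, $(\xi,\eta)=(11/2,9/2)$ and $N=115$. For these models the percolation condition of~\cite{LISA}, as used in~\cite{DGK}, gives $N$ between $108$ and $117$. Such a change of $N$ moves $\sqrt F$ by less than $2\%$. The conditions for \eqref{bup} hold in all three cases. The results are collected in Table~\ref{tab:out}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & $P_1$ & $P_2$ & $P_3$\\
\hline
$T_p$, GeV & 30 & 40 & 50\\
$\kappa$ & 4.45 & 4.37 & 4.26\\
\hline
$m_0^2$, GeV$^2$ & $-86.7$ & $-225.5$ & $-416.4$\\
$u$ & 1.0099 & 1.0176 & 1.0275\\
$\epsilon$, GeV$^2$ & 103.6 & 121.6 & 143.9\\
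$\kappa_T$ & 4.320 & 4.147 & 3.927\\
$\nu$ & 0.0061 & 0.0074 & 0.0091\\
$n$ & 1.862 & 2.917 & 4.015\\
$Y$ & 12.41 & 14.25 & 15.63\\
$\theta$ & 3.456 & 3.466 & 3.480\\
$b_0,\ b_1$ & 3.188, 3.781 & 3.304, 4.081 & 3.468, 4.529\\
$a_0,\ a_1$ & 5.871, 4.568 & 6.085, 4.932 & 6.443, 5.515\\
$\omega$ & 1.43--2.45 & 1.65--2.69 & 1.66--2.69\\
$t_0,\ j_0$ & 0.385, 0.150 & 0.348, 0.196 & 0.333, 0.276\\
\hline
\end{tabular}
\caption{Benchmark models with $r=2$. The first two rows are inputs. The value of $j_0$ corresponds to the largest $\lambda_{hs}$ allowed by \eqref{omega}.}
\label{tab:in}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & $P_1$ & $P_2$ & $P_3$\\
\hline
$T_c$, GeV & 86 & 87 & 88\\
$v_c/T_c$ & 2.0 & 1.9 & 1.9\\
$M_s$, GeV & 6.4--8.5 & 6.6--8.5 & 7.2--9.2\\
$\lambda_{hs}\cdot10^3$ & 2.7--4.8 & 2.9--4.8 & 3.4--5.6\\
$\alpha$ & $\geq1.66$ & $\geq0.44$ & $\geq0.14$\\
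$\beta/H$ & 370--660 & 690--1160 & 1010--1730\\
\hline
peak $\Omega_{\rm sw}h^2$ & $\gtrsim5\cdot10^{-12}$ & $\gtrsim2\cdot10^{-13}$ & $\gtrsim7\cdot10^{-15}$\\
$f_{\rm sw}$, mHz & 3--5 & 6--10 & 10--17\\
\hline
$\tan\beta$ & 52.3 & 52.8 & 53.4\\
$\sqrt F$, TeV & 19.5--22.4 & 19.4--22.1 & 18.7--21.2\\
\hline
\end{tabular}
\caption{Properties of the benchmark models. The ranges in the first and last blocks enclose the exact values for the potential \eqref{V}. The middle block uses the fit \eqref{GW}. The last block assumes $|\mu|=4$~TeV, $m_A=7$~TeV and tree-level matching.}
\label{tab:out}
\end{table}

\subsection{Gravitational waves}

We keep the sound wave contribution and use the same fit as ref.~\cite{DGK}, which is based on~\cite{LISA,Guo}. Its peak amplitude and frequency are
\begin{equation}
\label{GW}
\begin{gathered}
\Omega_{\rm sw}h^2=1.23\cdot10^{-5}\,\frac{v_wK_v^2}{g_*^{1/3}\,\beta/H}\left(1-\frac{1}{\sqrt{1+2\tau H}}\right),\qquad
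\tau H=\frac{(8\pi)^{1/3}v_w}{(\beta/H)\sqrt{3K_v/4}},\\
f_{\rm sw}=1.9\cdot10^{-5}~\text{Hz}\;\frac{\beta/H}{v_w}\,\frac{T_r}{100~\text{GeV}}\Big(\frac{g_*}{100}\Big)^{1/6}.
\end{gathered}
\end{equation}
Here $K_v=k_{\rm sw}\alpha/(1+\alpha)$, and $T_r\simeq T_p(1+\alpha)^{1/4}$ is the temperature after reheating. It is well below $T_c$ in all three models.

In each model $\Delta V_0$ exceeds the leading-order friction $cv^2T_p^2/2$, which indicates relativistic walls~\cite{BM}. We therefore assume $v_w=1$, for which $k_{\rm sw}=\alpha/(0.73+0.083\sqrt\alpha+\alpha)$~\cite{EKNS}. We have not solved for the wall velocity.

The amplitude grows with $\alpha$ and falls with $\beta/H$. The bounds \eqref{bup} and \eqref{alpha} then give the lower estimates in Table~\ref{tab:out}. For comparison, the strongest benchmark of~\cite{DGK} gives $3\cdot10^{-13}$ with the value $v_w=0.55$ used there, and $2\cdot10^{-13}$ with $v_w=1$. Model $P_2$ has a similar amplitude, and $P_1$ exceeds it by more than an order of magnitude.

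The peak of $P_1$ lies at a few mHz, where LISA is sensitive to $\Omega h^2\sim10^{-13}$~\cite{LISA}. For this model $\alpha>1$, so the use of \eqref{GW} is an extrapolation.

\subsection{Relation to the supersymmetric parameters}

Given $\mu$ and $m_A$, equation \eqref{w} with $w=\kappa\lambda v^2/(2r)$ determines $\tan\beta$. Then \eqref{lhs} determines $F$. At large $\tan\beta$, all three models require
\begin{equation}
\label{pred}
\frac{|\mu|}{\tan\beta}\simeq92~\text{GeV}\,\sqrt{1-\frac{\mu^2}{m_A^2}},\qquad
\sqrt F\simeq(5\text{--}6)\,|\mu|\Big(1-\frac{\mu^2}{m_A^2}\Big)^{1/4}.
\end{equation}
The last block of Table~\ref{tab:out} gives an example in which $\mu$ and $m_A$ are well below $\sqrt F$ and $\lambda_{hp}\simeq\lambda_{hs}>0$. In the vacuum $s\simeq1.3$--$1.7$~TeV, so that $|\mu z|\simeq0.01$.

Equation \eqref{pred} is a tree-level relation. The stop threshold can change $\tan\beta$ by a factor of order two, see Appendix~\ref{app:loops}. A first-order transition as such needs no fine adjustment of $\tan\beta$. Selecting a particular strongly supercooled model needs an adjustment at the percent level.

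The same parameters fix the collider signatures. Diagonalising the mass matrix for $M_s\ll m_h$ gives the sgoldstino mass, its mixing angle with the Higgs boson and the $hss$ coupling:
\begin{equation}
\begin{gathered}
m_s^2\simeq M_s^2\left[1+r-\frac{\kappa}{(1+r)^2}\right],\qquad
\vartheta\simeq\frac{|\mu_1|v}{(1+r)m_h^2},\\
g_{hss}\simeq\lambda_{hs}v\left[1+\frac{\kappa}{2r(1+r)^2}\right].
\end{gathered}
\end{equation}
For our models $m_s\simeq10$--$15$~GeV and $\vartheta\simeq0.04$--$0.05$. LEP allows a mixing of about $0.07$ in this mass range (see~\cite{KRS}). The width $g_{hss}^2/(32\pi m_h)$ corresponds to ${\rm Br}(h\to ss)\simeq1$--$4\%$. The decay $h\to pp$ adds a similar amount if it is open, but the transition does not depend on $M_p$. Searches for exotic Higgs decays, such as~\cite{ATLAS}, are approaching this level. We have not performed a recast of the LHC data.

\section{Conclusions}
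\label{sec:concl}

The couplings that a light sgoldstino inherits from the MSSM soft terms are enough to make the EWPT strongly first order. With tree-level matching and the leading thermal potential, the first-order region is given by \eqref{criterion}. At fixed MSSM parameters and fixed $FM_s$, the scale $F$ sets the amount of supercooling.

Compared with~\cite{DGK}, the nine additional operators are absent and the portal coupling is a hundred times smaller. The Landau pole at $10^8$--$10^9$~GeV disappears, and the estimated gravitational wave signal can be larger by an order of magnitude. In our examples a signal at LISA comes with a $10$--$15$~GeV scalar produced in a few percent of Higgs decays.

We have not explained why the sgoldstino is light, and at loop level its mass must be tuned. A precise prediction of the spectrum also needs the complete one-loop matching, higher thermal corrections and the wall velocity.

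\appendix
\section{Bounds on the bounce action}
\label{app:bounce}

For a configuration $(h,x)$ on $\mathbb R^3$ that vanishes at infinity, define
\begin{equation}
K_h=\tfrac12\!\int(\nabla h)^2,\qquad K_x=\tfrac12\!\int(\nabla x)^2,\qquad U=\int(V-V_{\rm sym}).
\end{equation}
The action of the least-action bounce is given by
\begin{equation}
\label{CGM}
S_3^{2/3}=\Big(\frac4{27}\Big)^{1/3}\inf_{U<0}\frac{K_h+K_x}{(-U)^{1/3}} .
\end{equation}
The infimum is attained, and a dilation of the minimiser solves the field equations. This is the theorem of Coleman, Glaser and Martin~\cite{CGM}, extended to several fields by Brezis and Lieb~\cite{BL}. It applies to $C^1$ potentials that have positive masses at the origin, grow at most quartically and are negative somewhere. For one field the minimiser is radial and monotonic. Upper bounds from trial functions were used in~\cite{Dasgupta}, and other lower bounds can be found in~\cite{ALP,ST}.

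\paragraph{Dependence on $F$.}
Put $x=\epsilon\tilde x/\gamma$ and $h=\sqrt{\epsilon/\lambda}\,\tilde h$. Then
\begin{equation}
\begin{gathered}
V-V_{\rm sym}=\frac{\epsilon^2}{\lambda}\left[\frac{\tilde x^2}{4\kappa_T}+\frac12\Big(1-\tilde x+\frac\nu2\tilde x^2\Big)\tilde h^2+\frac{\tilde h^4}{4}\right],\\
K_h+K_x=\frac\epsilon\lambda\Big(\tilde K_h+\frac{\omega}{2\kappa_T}\tilde K_x\Big).
\end{gathered}
\end{equation}
Hence $S_3=\sqrt\epsilon\,\hat S/\lambda$, and $\hat S^{2/3}$ is an infimum of increasing affine functions of $\omega$. It is therefore concave, non-decreasing and continuous for $\omega>0$. It is unbounded by the lower bound proved below, so it is strictly increasing.

\paragraph{Upper bound.}
Take $\tilde x=\xi f$ and $\tilde h=\sqrt\eta\,f$ with $f=e^{-\rho^2/2}$, where $\rho$ is the radial coordinate. We have $\int f^k=(2\pi/k)^{3/2}$ and $\int(\nabla f)^2=\frac32\pi^{3/2}$. Substitution in \eqref{CGM} gives \eqref{a}.

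\paragraph{Lower bound.}
Drop the positive $\lambda_{hs}$ term in \eqref{Vx} and minimise over one of the two fields. This shows that $V-V_{\rm sym}$ is bounded below by each of
\begin{equation}
V_h(h)=\frac\epsilon2h^2-\frac{\lambda q^2}{4}h^4,\qquad
V_x(x)=\frac{M^2}{2}x^2-\frac{(\gamma x-\epsilon)_+^2}{4\lambda},
\end{equation}
where $(\cdot)_+$ denotes the positive part. Let $S_h$ and $S_x$ be the corresponding one-field bounce actions. If $U<0$, then $-U\leq-\int V_h$ and $-U\leq-\int V_x$. Applying \eqref{CGM} to each one-field problem gives
\begin{equation}
\label{split}
\Big(\frac4{27}\Big)^{1/3}\frac{K_h}{(-U)^{1/3}}\geq S_h^{2/3},\qquad
\Big(\frac4{27}\Big)^{1/3}\frac{K_x}{(-U)^{1/3}}\geq S_x^{2/3}.
\end{equation}
The sum of these inequalities is $S_3^{2/3}\geq S_h^{2/3}+S_x^{2/3}$. The first action is known, $S_h=18.897\sqrt\epsilon/(\lambda q^2)$~\cite{BP}, and it gives $b_0$.

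The potential $V_x$ is piecewise quadratic, so its bounce can be found by matching, as in~\cite{Pastras}. Let $R$ be the radius at which $x=x_c\equiv\epsilon/\gamma$. Then
\begin{equation}
x=\frac{\kappa_Tx_c}{q^2}+\text{const}\cdot\frac{\sin(qM\rho)}{\rho}\quad(\rho<R),\qquad
x=\frac{x_cR}{\rho}\,e^{-M(\rho-R)}\quad(\rho>R).
\end{equation}
Continuity of $x$ and $x'$ gives $\theta\cot\theta=\kappa_T+q\theta$ for $\theta=qMR$. A monotonic profile requires $\theta<3\pi/2$. There is no root in $(0,\pi)$, where $\theta\cot\theta<1$, and there is exactly one in $(\pi,3\pi/2)$.

Integrating the field equation over the ball $\rho<R$ gives
\begin{equation}
q^2M^2\int(x-x_c)_+=4\pi x_cR\left[1+MR+\tfrac13(MR)^2\right].
\end{equation}
On a solution the action equals $\int(V_x-\frac12xV_x')$. Therefore
\begin{equation}
S_x=\frac{\epsilon\gamma}{4\lambda}\int(x-x_c)_+=\frac{\pi\epsilon^2}{3\lambda q^2M^3}\left[(1+\theta/q)^3-1\right].
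\end{equation}
This gives $b_1$ and completes the proof of \eqref{Sbounds}.

\paragraph{Temperature derivative.}
On a least-action bounce write $U=E+P-I+J+\Lambda$, where
\begin{equation}
\begin{gathered}
E=\frac\epsilon2\int h^2,\qquad P=\frac{M^2}{2}\int x^2,\qquad I=\frac\gamma2\int xh^2,\\
J=\frac{\lambda_{hs}}{4}\int x^2h^2,\qquad\Lambda=\frac\lambda4\int h^4 .
\end{gathered}
\end{equation}
The action is stationary under rescalings of $h$, of $x$ and of the coordinates. These give
\begin{equation}
K_h+E-I+J+2\Lambda=0,\qquad2K_x+2P-I+2J=0,\qquad K_h+K_x=\tfrac32S_3 .
\end{equation}
Together with $S_3=K_h+K_x+U$, they imply
\begin{equation}
\label{vir}
E=2S_3-K_h+J=\tfrac12S_3+K_x+J,\qquad I+P=\tfrac32S_3+K_h+2J+3\Lambda .
\end{equation}
Only the explicit temperature dependence of $\epsilon$, $M^2\propto u$ and $\gamma\propto1/u$ contributes to $dS_3/dT$. Since $d\ln u/d\ln T^2=1-1/u$,
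\begin{equation}
\label{deriv}
\frac{d\ln(S_3/T)}{d\ln T}=2n\frac{E}{S_3}-1+2\Big(1-\frac1u\Big)\frac{I+P}{S_3}.
\end{equation}
If the least-action branch changes at some temperature, this formula holds for the one-sided derivatives there. By \eqref{vir}, $E>S_3/2$ and $I+P>0$. Since $n\geq1$, the ratio $S_3/T$ is strictly increasing.

At $T_p$, the inequalities \eqref{split} and $K_h+K_x=\frac32S_3$ give
\begin{equation}
t\equiv\frac{K_h}{S_3}\geq t_0,\qquad\frac{K_x}{S_3}\geq\frac{3b_1\omega}{2Y}.
\end{equation}
The second inequality, inserted in \eqref{vir} and \eqref{deriv}, proves \eqref{blow}.

For the upper bound we use the sharp Sobolev inequality in three dimensions, $\|f\|_6^3\leq C\|\nabla f\|_2^3$~\cite{Talenti}. H\"older's inequality gives $\int f^2h^2\leq\|f\|_6^2\|h\|_2\|h\|_6$. Taking $f=x$ and $f=h$, we obtain
\begin{equation}
J\leq C\lambda_{hs}K_x\sqrt{EK_h/\epsilon},\qquad\Lambda\leq C\lambda K_h\sqrt{EK_h/\epsilon}.
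\end{equation}
By \eqref{vir}, $\sqrt{EK_h}\leq(E+K_h)/2=S_3+J/2$. Hence $j=J/S_3$ obeys $j\leq\chi(1+j/2)$, so $j\leq j_0$. In the same way $(K_h+3\Lambda)/S_3\leq tD$. The right-hand side of \eqref{deriv} is then at most
\begin{equation}
2n(2-t+j_0)-1+2\Big(1-\frac1u\Big)\Big(\frac32+2j_0+tD\Big).
\end{equation}
For $(1-1/u)D\leq n$ this does not increase with $t$. Setting $t=t_0$ proves \eqref{bup}.

\section{Loop corrections and running couplings}
\label{app:loops}

The first three paragraphs below give estimates rather than bounds.

\paragraph{SM loops.}
At the centre of the critical bubble $h\simeq\sqrt{\eta\epsilon/\lambda}\simeq60$--$70$~GeV, so the high-temperature expansion applies there. The gauge boson term $-0.0064\,Th^3$ is $20$--$30\%$ of $\epsilon h^2/2$. Higgs loops have relative size $\lambda\kappa T/(2\pi\sqrt\epsilon)\simeq0.3$. The top loop raises the quartic coupling at small fields by up to a third. None of these effects should remove a barrier with $\kappa_T\simeq4$.

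The top loop also lowers $m_0^2$ by about $10^3$~GeV$^2$, which a $14\%$ increase of $\kappa$ compensates. The Higgs loop adds $\lambda\kappa T\sqrt\epsilon/\pi$ to $\epsilon$, which raises $n$ by $50$--$70\%$ at fixed $\epsilon$. We therefore expect corrections of tens of percent to the benchmark parameters and of up to a factor of two to $\beta/H$. The amplitude for $P_1$ would then still be about $10^{-12}$.

\paragraph{Thresholds in the Higgs mass parameter.}
At leading order in $1/F$, superpartner loops depend on $\phi$ only through $z$. They preserve the scalings $\mu_1\propto1/F$ and $\lambda_{hs}\propto1/F^2$, so $w$ remains independent of $F$. They do change its value. For degenerate stops,
\begin{equation}
\delta m_H^2=\frac{3y_t^2}{16\pi^2}\left[2m_{\tilde t}^2\Big(\ln\frac{m_{\tilde t}^2}{Q^2}-1\Big)+|X_t|^2\ln\frac{m_{\tilde t}^2}{Q^2}\right].
\end{equation}
At $Q=m_{\tilde t}$ and large $\tan\beta$, the term linear in $z$ comes from $y_t\propto1+A_tz$, where $A_t=A^U_{33}/Y^U_{33}$. In \eqref{mu1} it replaces
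\begin{equation}
\mu^3\sin2\beta\;\to\;\mu^3\sin2\beta+\frac{3y_t^2}{8\pi^2}\,m_{\tilde t}^2A_t .
\end{equation}
For $m_{\tilde t}=4$~TeV and $|A_t|=6$~TeV the two terms are comparable. If they have opposite signs, our models are recovered at about half the tree-level value of $\tan\beta$.

\paragraph{Induced sgoldstino potential.}
Superpartner loops also generate a potential for $z$. For example, the gluino mass is $M_3/(1+\zeta)$ with $\zeta=2M_3z$. At $Q=M_3$ the gluino contributes
\begin{equation}
\delta V=\frac{M_3^4}{4\pi^2}\Big(\frac32-4\zeta+6\zeta^2-\frac{16}{3}\zeta^3+\dots\Big).
\end{equation}
The linear and quadratic terms of the induced potential are large and must be renormalised, as in the model of~\cite{DGK}. Beyond tree level, the vanishing tadpole and the value of $M_s$ are thus renormalisation conditions. The small value of $M_s$ is tuned at the percent level or worse (see~\cite{BFZ} on the naturalness of sgoldstino masses).

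The higher terms are moderate for the spectrum of Table~\ref{tab:out}, where $z\simeq2.4\cdot10^{-6}$~GeV$^{-1}$ in the vacuum. For $M_3=2.5$~TeV the cubic term above is $9\cdot10^6$~GeV$^4$, or $15\%$ of $\Delta V_0$. Higgs and higgsino loops give terms of order $(\mu\sin2\beta)^4/(16\pi^2)\simeq3\cdot10^6$~GeV$^4$. These terms mainly shift the true vacuum, since the critical bubble extends only to $x\sim70$~GeV. They grow quickly with the ratio of the superpartner masses to $|\mu|$, which is why we chose a heavy higgsino.

\paragraph{Running couplings.}
We use the one-loop equations in the appendix of~\cite{DGK}, starting from $\lambda_{hs}\simeq\lambda_{hp}\leq5.6\cdot10^{-3}$ and vanishing sgoldstino self-couplings. Along the SM flow $\lambda\leq0.13$ and $y_t\leq1$. As long as the portal couplings stay below $0.05$, the self-couplings stay below $3\cdot10^{-3}$ and
\begin{equation}
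\frac{d\ln\lambda_{hs}}{d\ln Q}\leq\frac{8}{16\pi^2},
\end{equation}
and likewise for $\lambda_{hp}$. Between $10^2$ and $10^{19}$~GeV the portal couplings therefore grow by a factor of less than $7.3$, and they do stay below $0.05$. There is no Landau pole below the Planck scale. As in~\cite{DGK}, this is a formal property of the low-energy theory, which is replaced by the supersymmetric one at a few TeV.

\end{document}
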